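\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,enumitem}
\setlist{nosep}
\setlist[enumerate]{label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newenvironment{pf}{\par\noindent\textbf{Proof}\ \ }{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Primitive groups and maps of large rank: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a primitive permutation group of degree $n$ and $f$ a singular map on the same set. Ara\'ujo, Bentz, Cameron, Royle and Schaefer proved that if $f$ has rank $n-3$ or $n-4$, then $G$ and $f$ generate a constant map. Their proof is a long analysis of configurations, completed by a computer check.

We give a short, self-contained proof for all ranks from $n-4$ to $n-1$. One count and one eigenvalue argument deal with every rank down to $n-3$, and three brief cases deal with rank $n-4$. No computation is needed, and only elementary facts about primitive groups are used.
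\end{abstract}

\section{Introduction}

Let $G$ be a permutation group on a set $\Omega$ of size $n$, and let $f:\Omega\to\Omega$ be a non-permutation. The \emph{rank} of $f$ is $|\Omega f|$, its \emph{kernel classes} are its non-empty fibres, and its \emph{kernel type} is the list of their sizes. If some element of the semigroup $\langle G,f\rangle$ is constant, then $G$ is said to \emph{synchronize} $f$. The notion comes from automata theory, where such an element is the effect of a reset word; see the survey \cite{acs}.

Rystsov \cite{rystsov} showed that primitive groups synchronize all maps of rank $n-1$. Ara\'ujo and Cameron \cite{ac} reached rank $n-2$, and Spiga and Verret \cite{sv} treated the kernel types $(p,2,1,\ldots,1)$. Ranks $n-3$ and $n-4$ were settled by Ara\'ujo, Bentz, Cameron, Royle and Schaefer \cite{abcrs}. Our goal is a simpler proof of their theorem, which we state together with its predecessors.

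\begin{theorem}\label{main}
A primitive group of degree $n$ synchronizes every non-permutation of rank at least $n-4$.
\end{theorem}

The proof in \cite{abcrs}, which is the only one we know of, fills three sections. For each kernel type it runs through the possible graphs on the non-singleton kernel classes. Several branches end with an automorphism of small support, which is excluded by a bound on the minimal degree of primitive groups and a computation in degrees below $25$.

Like \cite{ac,abcrs}, we regard $f$ as an endomorphism of a $G$-invariant graph. But we study the \emph{non-edges which $f$ maps to edges}. These form a very sparse graph, whose valencies are found by applying the adjacency matrix to the vector $(|yf^{-1}|-1)_{y\in\Omega}$. When the resulting count is tight, this vector is an eigenvector, and that gives a contradiction for every value of the rank at once.

Two other main theorems are proved in \cite{abcrs}. One says that primitive groups of permutation rank $3$ synchronize non-permutations of rank at least $n-(1+\sqrt{n-1}/12)$. Our method gives this with a better constant.

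\begin{theorem}\label{rank3}
A primitive group of degree $n$ and permutation rank $3$ synchronizes every non-permutation of rank at least $n-\frac32-\sqrt{(n-1)/2}$.
\end{theorem}

We offer this only as a quick application, since Roberson \cite{roberson} has proved much more: every endomorphism of a primitive strongly regular graph is an automorphism or has a clique as its image. The other theorem says that a primitive group may fail to synchronize a map whose kernel classes have unequal sizes. For completeness we check the smallest example of \cite{abcrs} by hand.

Several of our ingredients are known, although we prove all those needed for Theorem~\ref{main}. The graph is Cameron's (see \cite{ac}), and Lemma~\ref{basic}(a) is Neumann's \cite{neumann}. The parameter $\kappa$ below is a variant of one in \cite{sv}; the bound $\kappa\ge2$ is in \cite{abcrs} and also follows from \cite{sv}. Lemma~\ref{count}(c) is a uniform version of the edge counts in \cite{ac,abcrs}. Lemmas~\ref{close} and \ref{two} strengthen observations in \cite{abcrs} on vertices with almost equal neighbourhoods. Equation (\ref{balance}) is in the spirit of Kari's weight argument for Eulerian automata \cite{kari}.

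Section~\ref{graphs} sets up the graph, and Sections~\ref{n-3}--\ref{n-4} prove Theorem~\ref{main}. Sections~\ref{srg} and \ref{small} deal with the other two results, and we end with two problems.

\section{The graph and its colourings}\label{graphs}

Until the end of Section~\ref{srg}, $G$ is primitive and $f$ is a non-permutation of rank $n-d$ which $G$ does not synchronize. Maps act on the right. Let $r$ be the least rank of an element of $S=\langle G,f\rangle$, so that $1<r<n$.

Define a graph $\Gamma$ on $\Omega$ by putting $u\sim v$ when $us\ne vs$ for all $s\in S$. Elements of $S$ map edges to edges, so $G$ acts by automorphisms and $\Gamma$ is regular, of valency $k$ say. We write $N(u)$ for the neighbourhood of $u$, and put
\[
\delta(u,v)=|N(u)\setminus N(v)|=|N(v)\setminus N(u)|.
\]

By a \emph{colouring} we shall always mean an element $t\in S$ of rank $r$; the \emph{colour} of $x$ is $xt$. If $t$ is a colouring, then so is $st$ for every $s\in S$. It follows that two vertices are adjacent if and only if every colouring \emph{separates} them, that is, gives them different colours. By the minimality of $r$, the image of a colouring is an $r$-clique. Every $r$-clique contains exactly one vertex of each colour.

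So $\Gamma$ is not null, and it is connected because $G$ is primitive. It is not complete, since $f$ identifies two vertices. Let $\kappa$ be the least value of $\delta(u,v)$ for distinct non-adjacent $u,v$.

\begin{lemma}\label{basic}
Let $u$ and $v$ be distinct vertices.
\begin{enumerate}
\item Every colour class has size $n/r$. In particular, $n$ is composite.
\item Some colouring separates $u$ and $v$, and some $r$-clique contains $u$ but not $v$.
\item In any colouring which separates $u$ and $v$, at least two vertices of $N(u)\setminus N(v)$ have the colour of $v$. Hence $\delta(u,v)\ge2$, and $\kappa\ge2$.
\end{enumerate}
\end{lemma}

\begin{pf}
(a) Every vertex lies in the same number $c>0$ of $r$-cliques, so there are $nc/r$ of them. Each meets a colour class $I$ exactly once, so $|I|c=nc/r$.

(b) Having the same colour in all colourings, and lying in the same $r$-cliques, are $G$-invariant equivalence relations. Neither is universal, so both are trivial. Since $u$ and $v$ lie in equally many $r$-cliques, (b) follows.

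(c) Each $r$-clique through $u$ has a vertex with the colour of $v$, and this vertex lies in $N(u)\setminus N(v)$. By (b), it cannot be the same vertex for all these cliques.
\end{pf}

\section{Maps of rank at least $n-3$}\label{n-3}

In this section we prove the following bound. As $\kappa\ge2$, it shows that primitive groups synchronize all maps of rank $n-1$, $n-2$ and $n-3$.

\begin{theorem}\label{gap}
We have $d\ge\kappa+2$.
\end{theorem}

\subsection{Non-edges which become edges}

Put $w(y)=|yf^{-1}|-1$, and $w(X)=\sum_{y\in X}w(y)$ for $X\subseteq\Omega$. Let
\[
H=\{y:w(y)=-1\},\qquad M=\{y:w(y)>0\},\qquad K=Mf^{-1}.
\]
Thus $H$ is the complement of the image of $f$, the set $K$ is the union of the non-singleton kernel classes, and $|H|=w(M)=d$. Let $A$ be the adjacency matrix of $\Gamma$, and put $\eps=Aw$. Then
\[
\eps(y)=w(N(y))=p(y)-q(y),
\]
where $p(y)=w(N(y)\cap M)$ and $q(y)=|N(y)\cap H|$. We write $e(X)$ for the number of edges of $\Gamma$ inside $X$.

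Define a second graph $B$ on $\Omega$ by joining $x$ to $z$ when $x\not\sim z$ but $xf\sim zf$. Let $B(x)$ be the neighbourhood of $x$ in $B$, and put $\sigma=\sum_{x\notin K}|B(x)|$. At most $\sigma$ edges of $B$ leave $K$, and if $\sigma=0$ then $B$ lies entirely within $K$.

\begin{lemma}\label{count}
\begin{enumerate}
\item $|B(x)|=\eps(xf)$ for every vertex $x$.
\item If $af=bf$, then $N(a)\setminus N(b)=B(b)\setminus B(a)$. Hence, for $y\in M$,
\[
\kappa\le\eps(y)\le p(y)\le d-w(y),
\]
and if $\eps(y)=\kappa$ then the sets $B(a)$, for $a\in yf^{-1}$, are pairwise disjoint.
\item $\sigma+\sum_{y\in M}p(y)\le 2e(H)$.
\end{enumerate}
\end{lemma}

\begin{pf}
The set $N(xf)f^{-1}$ has size $k+\eps(xf)$, and is the disjoint union of $N(x)$ and $B(x)$. This gives (a) and the first assertion of (b). For distinct $a,b\in yf^{-1}$ we then have $\kappa\le|B(b)\setminus B(a)|\le|B(b)|=\eps(y)$, which gives the rest of (b).

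For (c), note that the values of $\eps$ add up to $kw(\Omega)=0$. Their sum outside $M\cup H$ is $\sigma$, by (a). Their sum over $H$ is $\sum_{y\in M}w(y)q(y)-2e(H)$. Therefore
\[
2e(H)=\sigma+\sum_{y\in M}\bigl(p(y)+(w(y)-1)q(y)\bigr),
\]
and $w(y)\ge1$ on $M$.
\end{pf}

\subsection{Proof of Theorem~\ref{gap}}

Suppose that $d\le\kappa+1$. Then equality holds throughout Lemma~\ref{count}(b): we have $d=\kappa+1$, and each $y\in M$ has $w(y)=1$, $p(y)=d-1$ and $q(y)=0$. So $M$ is a $d$-clique with no edges to $H$. By Lemma~\ref{count}(c), $H$ is also a clique, and $\sigma=0$. Thus $\eps$ equals $d-1$ on $M$, $-(d-1)$ on $H$, and $0$ elsewhere. In other words,
\[
Aw=(d-1)w.
\]

Let $\{a_i,b_i\}$, for $1\le i\le d$, be the non-singleton kernel classes. For each $i$, the sets $B(a_i)$ and $B(b_i)$ are disjoint subsets of $K\setminus\{a_i,b_i\}$ of size $d-1$. Neither contains both $a_j$ and $b_j$, since $B(a_j)\cap B(b_j)=\emptyset$. So, for each $j\ne i$, one of them contains $a_j$ and the other contains $b_j$. Write $\mathbf 1_X$ for the characteristic vector of $X$, and put $\phi_i=\mathbf 1_{\{a_i\}}-\mathbf 1_{\{b_i\}}$. Then
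\[
A\phi_i=\mathbf 1_{B(b_i)}-\mathbf 1_{B(a_i)}=\sum_j T_{ij}\phi_j,
\]
where the $d\times d$ matrix $T$ has zero diagonal and all other entries $\pm1$. It is symmetric, since $2T_{ij}=\langle A\phi_i,\phi_j\rangle$.

We claim that if $A\psi=\theta\psi$ with $\psi$ non-constant, then $\theta$ is an eigenvalue of $T$. The relation ``$\psi(ug)=\psi(vg)$ for all $g\in G$'' is a $G$-invariant equivalence relation which is not universal, so it is trivial. Replacing $\psi$ by a translate under $G$, we may thus assume that $\psi(a_1)\ne\psi(b_1)$. Now $\theta\langle\psi,\phi_i\rangle=\langle\psi,A\phi_i\rangle=\sum_jT_{ij}\langle\psi,\phi_j\rangle$, so $(\langle\psi,\phi_i\rangle)_i$ is a non-zero eigenvector of $T$, as required.

Taking $\psi=w$, we see that $d-1$ is an eigenvalue of $T$. As $\operatorname{tr}T=0$ and $\operatorname{tr}T^2=d(d-1)$, the other $d-1$ eigenvalues have sum $-(d-1)$ and sum of squares $d-1$. So they all equal $-1$, and by the claim $A$ has no eigenvalue less than $-1$.

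However, $\Gamma$ is connected and not complete, so it has an induced path on three vertices. The vector $\psi$ with entries $1,-1,1$ along this path and $0$ elsewhere satisfies $\langle A\psi,\psi\rangle=-4<-3=-\langle\psi,\psi\rangle$. This is a contradiction.\hfill$\Box$

\section{Vertices with almost equal neighbourhoods}

If $d=4$, then $\kappa=2$ by Theorem~\ref{gap}. Call vertices $u$ and $v$ \emph{close} if $\delta(u,v)=2$. We need two facts about such pairs.

\begin{lemma}\label{close}
Let $u$ and $v$ be close, and let $D=N(u)\setminus N(v)$.
\begin{enumerate}
\item $u\not\sim v$, and the two vertices of $D$ are not adjacent.
\item If $uf\ne vf$, then $xf\not\sim vf$ for each $x\in D$.
\item If $uf\sim vf$, then $f$ has a kernel class of size at least $3$.
\end{enumerate}
\end{lemma}

\begin{pf}
By Lemma~\ref{basic}(c), any colouring which separates $u$ and $v$ is constant on $D\cup\{v\}$. There is such a colouring, so $D$ contains no edge. If $u\sim v$, then every colouring is constant on $D$, contrary to Lemma~\ref{basic}(b). This proves (a), and shows that $|D\cup\{v\}|=3$.

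If a colouring $t$ separates $uf$ and $vf$, then the colouring $ft$ separates $u$ and $v$. So $xf$ and $vf$ have the same colour under $t$, for each $x\in D$. This gives (b). If $uf\sim vf$, then the same holds for every $t$, so $xf=vf$ by Lemma~\ref{basic}(b). This gives (c).
\end{pf}

\begin{lemma}\label{two}
If $a$ and $b$ are close, then at least two of the vertices close to $a$ have a neighbour in $N(a)\setminus N(b)$.
\end{lemma}

\begin{pf}
The close pairs form a $G$-invariant graph $\Delta$, which is connected by primitivity. Let $P$ consist of the vertices $u$ close to $a$ with $N(a)\setminus N(u)=N(a)\setminus N(b)$, and let $Q$ consist of the other vertices close to $a$. Then $b\in P$, and every vertex of $Q$ has a neighbour in $N(a)\setminus N(b)$. We must show that $|Q|\ge2$.

Any two vertices of $P$ share $k-2$ neighbours, and so are close. Thus, if $Q=\emptyset$, the connected regular graph $\Delta$ is complete. This contradicts Lemma~\ref{close}(a), since $\Gamma$ has an edge. If $|Q|=|P|=1$, then $\Delta$ is a cycle. If $|Q|=1<|P|$, then the stabiliser of $a$ fixes the vertex of $Q$, and so the primitive group $G$ is regular. In both of these cases primitivity forces $n$ to be prime, contrary to Lemma~\ref{basic}(a).
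\end{pf}

\section{Maps of rank $n-4$}\label{n-4}

We now complete the proof of Theorem~\ref{main}. Suppose that $d=4$, so that $\kappa=2$. By Lemma~\ref{count}(b), each $y\in M$ has $w(y)\le2$ and $2\le\eps(y)\le p(y)$. Moreover,
\begin{equation}\label{disjoint}
\text{if $\eps(y)=2$, then the sets $B(a)$, for $a\in yf^{-1}$, are disjoint pairs.}
\end{equation}
This applies in particular when $p(y)=2$.

If $I$ is a colour class of $t$, then $If^{-1}$ is a colour class of $ft$. The two have the same size by Lemma~\ref{basic}(a). So $w(I)=0$, that is,
\begin{equation}\label{balance}
|I\cap H|=w(I\cap M).
\end{equation}

\subsection{Maps with a kernel class of size $3$}

Suppose that $w(y)=2$ for some $y$. By (\ref{balance}), every colouring gives the same colour to some two vertices of $H$. By Lemma~\ref{basic}(b), these cannot always be the same two. So $H$ contains at least two non-edges, and $e(H)\le4$.

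For $z\in M$, let $c(z)$ be $p(z)$ plus the number of edges of $B$ from $zf^{-1}$ to $\Omega\setminus K$. Lemma~\ref{count}(c) gives $\sum_{z\in M}c(z)\le8$. If $p(z)=2$, then by (\ref{disjoint}) the edges of $B$ from $zf^{-1}$ reach $2|zf^{-1}|$ different vertices. We use this in each of the two possible kernel types.

For type $(3,3,1,\ldots,1)$, both vertices $z\in M$ have $p(z)=2$. At most three of the six vertices reached lie in $K$, so $c(z)\ge5$.

For type $(3,2,2,1,\ldots,1)$, we have $p(y)=2$, so $y$ is adjacent to the other two vertices $z,z'$ of $M$. At most four of the six vertices reached from $yf^{-1}$ lie in $K$, so $c(y)\ge4$. If $z\sim z'$, then $p(z)=3$. If not, then $p(z)=2$, and at most three of the four vertices reached from $zf^{-1}$ lie in $K$. Either way $c(z)\ge3$, and likewise $c(z')\ge3$.

For both types the total is at least $10$, a contradiction.

\subsection{Maps of kernel type $(2,2,2,2,1,\ldots,1)$}

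Now $|M|=4$ and $|K|=8$. For $y\in M$, the number $p(y)\ge2$ is the valency of $y$ within $M$, and Lemma~\ref{count}(c) reads
\begin{equation}\label{budget}
\sigma+2e(M)\le2e(H).
\end{equation}

\paragraph{Case 1: $M$ is a clique.}
By (\ref{budget}), $H$ is a clique and $\sigma=0$. Let $y\in M$. Since $\kappa=2$ and $G$ is transitive, some vertex $z$ is close to $y$. As $z\not\sim y$, we have $z\notin M$ and $p(z)\le3$. If $z\in H$ then $q(z)=3$, while if $z\notin H$ then $\eps(z)=0$ because $\sigma=0$. So $\eps(z)\le0$. The sets $N(y)\setminus N(z)$ and $N(z)\setminus N(y)$ are independent by Lemma~\ref{close}(a), so each meets each of the cliques $M$ and $H$ at most once. Hence
\[
\eps(y)=\eps(z)+w\bigl(N(y)\setminus N(z)\bigr)-w\bigl(N(z)\setminus N(y)\bigr)\le2.
\]

Thus $\eps=2$ on $M$, and $B$ induces a graph of valency $2$ on $K$. Let $\{a,b\}$ be a kernel class. By (\ref{disjoint}), $N(a)\setminus N(b)=B(b)$. So $a$ and $b$ are close, and the two vertices $x,x'$ of $B(b)$ are not adjacent in $\Gamma$. They have the common $B$-neighbour $b$, so $xf\ne x'f$ by (\ref{disjoint}). As $M$ is a clique, $x$ and $x'$ are joined in $B$. So every vertex of $K$ lies in a triangle of $B$, and these triangles partition $K$. But $|K|=8$.

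\paragraph{Case 2: $M$ is not a clique.}
Write $M=\{y_1,y_2,y_3,y_4\}$ with $y_1\not\sim y_3$. Both $y_1$ and $y_3$ are then adjacent to $y_2$ and $y_4$, and satisfy (\ref{disjoint}). Some colouring gives $y_1$ and $y_3$ the same colour, so $H$ is not a clique, by (\ref{balance}). Hence (\ref{budget}) gives $\sigma\le10-2e(M)$.

Put $Z_i=y_if^{-1}$ and $L=Z_2\cup Z_4$. Say that $Z_1$ or $Z_3$ is \emph{split} if, for both its vertices $x$, the pair $B(x)$ has one vertex in $Z_2$ and one in $Z_4$.

\begin{lemma}\label{split}
One of $Z_1$ and $Z_3$ is split, and at most one edge of $B$ joins $L$ to $\Omega\setminus K$.
\end{lemma}

\begin{pf}
Suppose that $y_2\sim y_4$. Then $\sigma=0$, so for $i=1,3$ the pairs $B(x)$, $x\in Z_i$, partition $L$. If neither $Z_1$ nor $Z_3$ is split, then each contains a vertex $x$ with $B(x)=Z_2$. The two vertices of $Z_2$ then share two of their at most three $B$-neighbours. By Lemma~\ref{count}(b), this contradicts $\kappa=2$.

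Suppose that $y_2\not\sim y_4$. Then $\sigma\le2$, and (\ref{disjoint}) applies to all of $M$. Every vertex of $K$ has two $B$-neighbours, and the edges of $B$ inside $K$ run between $L$ and $Z_1\cup Z_3$. So these two sets send equally many edges of $B$ out of $K$, and hence at most one each. Thus, for $i=1$ or $i=3$, the pairs $B(x)$, $x\in Z_i$, partition $L$. Neither pair is $Z_2$, since the vertices of $Z_2$ have no common $B$-neighbour. So $Z_i$ is split.
\end{pf}

We may assume that $Z_1=\{a,b\}$ is split. Then $N(a)\setminus N(b)=B(b)$, and $a$ and $b$ are close. By Lemma~\ref{two}, there are two vertices $u$ which are close to $a$ and have a neighbour in $B(b)$. Consider either of them.

Clearly $u\notin\{a,b\}$, so $uf\ne af$. By Lemma~\ref{close}(c), $u\notin L$. By Lemma~\ref{close}(b), applied with $v=a$, the vertex $u$ has no $\Gamma$-neighbour in $B(a)$. But $B(a)f=B(b)f=\{y_2,y_4\}$, and $uf$ is adjacent to a vertex of this set. So $u$ is joined in $B$ to a vertex of $B(a)$.

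If $u\in Z_3$, then $uf$ is adjacent to both $y_2$ and $y_4$, so $B(u)\supseteq B(a)$. By (\ref{disjoint}), this can happen for only one of our two vertices. So one of them lies outside $K$, and there is an edge of $B$ from $B(a)$ to $\Omega\setminus K$. Exchanging $a$ and $b$ gives a second such edge, from $B(b)$. This contradicts Lemma~\ref{split}, and Theorem~\ref{main} is proved.\hfill$\Box$

\section{Groups of permutation rank $3$}\label{srg}

Here we deduce Theorem~\ref{rank3} from Theorem~\ref{gap}. Suppose that $G$ has three orbits on $\Omega\times\Omega$. Then it is transitive on the ordered edges and on the ordered non-edges of $\Gamma$. So $\delta=\kappa$ on every non-edge, and $\delta$ has a constant value $\ell+1$ on edges. Two non-adjacent vertices have a constant number $\mu$ of common neighbours, and two adjacent vertices have a constant number $\nu$ of common non-neighbours. Both $\Gamma$ and its complement are connected, so $\mu,\nu\ge1$.

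We have $k=\mu+\kappa$ and $n-1-k=\nu+\ell$. Counting the edges between the neighbours and the non-neighbours of a vertex gives $(\mu+\kappa)\ell=(\nu+\ell)\mu$, that is, $\mu\nu=\kappa\ell$. If $x$ is a common non-neighbour of adjacent vertices $u$ and $v$, then $\ell+1=\delta(u,v)\le\delta(u,x)+\delta(x,v)=2\kappa$. Since $\mu+\nu\le\mu\nu+1$, we obtain
\[
n-1=\kappa+\ell+\mu+\nu\le(\kappa+1)(\ell+1)\le2\kappa(\kappa+1)<2\left(\kappa+\tfrac12\right)^2.
\]
Therefore $d\ge\kappa+2>\frac32+\sqrt{(n-1)/2}$, as required.\hfill$\Box$

\section{A map of small rank}\label{small}

The following theorem, and the example proving it, are from \cite{abcrs}. We only supply explicit coordinates.

\begin{theorem}
There is a primitive group of degree $45$ which fails to synchronize a map of kernel type $(15,10,10,5,5)$.
\end{theorem}

\begin{pf}
The Tutte--Coxeter graph is the cubic bipartite graph whose vertices are the $15$ pairs from a $6$-set and the $15$ partitions of that set into pairs, joined by membership. Its automorphism group is primitive on its $45$ edges \cite{weiss}. So it suffices to find an endomorphism of the line graph with the stated kernel type.

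Take the $6$-set to be $\mathbb Z_5\cup\{\infty\}$. The pairs are $\alpha_i=\{\infty,i\}$, $\beta_i=\{i-1,i+1\}$ and $\gamma_i=\{i-2,i+2\}$, and the partitions are
\[
P_i=\{\alpha_i,\beta_i,\gamma_i\},\quad
Q_i=\{\alpha_i,\gamma_{i-1},\gamma_{i+1}\},\quad
R_i=\{\alpha_i,\beta_{i-2},\beta_{i+2}\}.
\]
The edges $\gamma_iP_i$, $\alpha_iQ_i$ and $\beta_{i+2}R_i$ form a perfect matching. The other edges form disjoint even cycles, one of which is the $10$-cycle on the vertices $\gamma_i$ and $Q_i$. Map the whole matching to one edge $xy$. Map the edges of this $10$-cycle alternately to the two other edges at $x$, and the edges of each remaining cycle alternately to the two other edges at $y$. This is the required endomorphism.
\end{pf}

\section{Problems}

The group $S_3\operatorname{wr}S_2$ of degree $9$ fails to synchronize a map of rank $3=n-6$ (see \cite{ac}). So Theorem~\ref{main} can be extended by at most one further rank without a restriction on $n$.

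\begin{prob}
Does every primitive group of degree $n$ synchronize every map of rank $n-5$? By Theorem~\ref{gap}, only $\kappa=2$ and $\kappa=3$ need be considered.
\end{prob}

\begin{prob}
Classify the vertex-primitive graphs with equal clique and chromatic numbers which contain a close pair.
\end{prob}

\end{document}
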